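\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\CC{{\mathbb C}}
\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\cO{{\mathcal O}}
\def\cM{{\mathcal M}}
\def\cD{{\mathcal D}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Inversion of Adjunction along fibers]
{Inversion of Adjunction along the fibers of a morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a global form of the Inversion of Adjunction theorem of Ein and
Musta\c{t}\v{a}. If $X$ is a normal local complete intersection, projective
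with connected fibers over $Z$, and $-(K_X+D+Y)$ is nef over $Z$, then the
minimal log discrepancy along a whole fiber meeting $D$ can be computed on $D$.
As a consequence, the local theorem extends to complete intersections in any
variety with a crepant resolution. The method also covers Gorenstein varieties
of embedding codimension three. No klt or bigness assumption is made.
\end{abstract}

\maketitle

\section{Introduction}

Ein and Musta\c{t}\v{a} proved in \cite{EM} that on a normal local complete
intersection $X$, the minimal log discrepancy of $(X,D+Y)$ along a subset of
the divisor $D$ can be computed on $D$. We show that this is the local case of
a global statement, in which $D$ also controls singularities lying far away
from it. The new tool is a count of equations for holomorphic discs, which are
allowed to degenerate by splitting off rational curves.

We work over $\CC$. A pair $(X,Y)$ consists of a normal $\QQ$-Gorenstein
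variety $X$ and a formal sum $Y=\sum_iq_i\cdot Y_i$ of proper closed
subschemes, with $q_i\in\RR_+$. For a closed subset $W\subset X$, we write
$\mld(W;X,Y)$ for the infimum of the log discrepancies $a(E;X,Y)$ of the
divisors $E$ over $X$ whose center $c_X(E)$ lies in $W$. A negative infimum is
read as $-\infty$; this is automatic if $\dim X\geq2$.

A \emph{contraction} is a projective morphism $\pi:X\to Z$ with
$\pi_*\cO_X=\cO_Z$. We say that $-(K_X+Y)$ is \emph{nef over} $Z$ if
$-(f^*K_X+f^{-1}(Y))$ is nef over $Z$, where $f$ is a projective log resolution
of $(X,Y)$ and $f^{-1}(Y)=\sum_iq_if^{-1}(Y_i)$. When the $Y_i$ are Cartier
divisors, this is the usual notion. When $\pi$ is the identity, the condition
always holds.

\begin{theorem}\label{main}
Let $\pi:X\to Z$ be a contraction, with $X$ a normal local complete
intersection. Let $Y=\sum_iq_i\cdot Y_i$ be as above, and let
$D\not\subseteq\bigcup_iY_i$ be a normal prime Cartier divisor. If
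$-(K_X+D+Y)$ is nef over $Z$, then for every nonempty closed subset
$W\subsetneq\pi(D)$,
$$\mld(\pi^{-1}(W);X,D+Y)=\mld(D\cap\pi^{-1}(W);D,Y\vert_D).$$
\end{theorem}

For $\pi$ the identity, this is \cite[Theorem~1.1]{EM}. In general the left
side involves divisors whose centers are disjoint from $D$. The theorem applies,
for example, to log Calabi--Yau fibrations, with $D$ horizontal or vertical.
It becomes false if $X$ is allowed to have isolated terminal quotient
singularities, or if nefness is dropped (Remarks~\ref{ex1} and \ref{ex2}).

In fact, $D$ can be replaced by any divisor $S$ over $X$ with $a(S;X,Y)=0$.
Take a log resolution $f:X'\to X$ on which $S$ appears, write
$K_{X'}+B=f^*K_X+f^{-1}(Y)$, and put $B_S=(B-S)\vert_S$. The coefficients of
$B_S$ may be negative.

\begin{theorem}\label{places}
Let $\pi:X\to Z$ be a contraction, with $X$ a normal local complete
intersection and $-(K_X+Y)$ nef over $Z$. Let $a(S;X,Y)=0$, let
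$W\subsetneq\pi(c_X(S))$ be a nonempty closed subset, and let $W_S$ be its
inverse image in $S$. Then
$$\mld(\pi^{-1}(W);X,Y)=\mld(W_S;S,B_S).$$
\end{theorem}

Koll\'ar and Shokurov conjectured the local equality for all
$\QQ$-Gorenstein varieties \cite[Chapter~17]{kollar}. After the smooth case
\cite{EMY} and \cite{EM}, Nakamura and Shibata treated finite quotients of
complete intersections with $D$ klt, in a series of papers starting with
\cite{NS1}. They also settled the cases $\dim X=4$ and $\mld<1$ in \cite{NS3}.
Gongyo, Nakamura and Shibata \cite{GNS} deduced the case of dlt pairs from the
semicontinuity of minimal log discrepancies, proofs of which have been announced
by Landi \cite{landi} and by Liu (see \cite{GNS}). Beyond dlt pairs the
conjecture is false: \cite{NS2} gives counterexamples in every dimension at
least five, with $D$ log canonical but not klt. Our method gives new ambient
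varieties on which it holds for every $D$.

\begin{theorem}\label{local}
Let $X$ be a normal variety which is locally cut out by a regular sequence in a
variety $V$ of one of the following kinds.
\begin{enumerate}
\item $V$ is normal and $\QQ$-Gorenstein, and there is a projective birational
morphism $V'\to V$, with $V'$ a normal local complete intersection and
$K_{V'/V}\leq0$.
\item $V$ is the product of a smooth variety and the variety of skew-symmetric
$m\times m$ matrices of rank at most $2r$, where $m\geq2r+2$.
\end{enumerate}
Then for every $Y$, every normal prime Cartier divisor
$D\not\subseteq\bigcup_iY_i$ and every nonempty closed subset $W\subsetneq D$,
$$\mld(W;X,D+Y)=\mld(W;D,Y\vert_D).$$
In particular, this holds if $X$ has a projective crepant resolution, or if $X$
is Gorenstein of embedding codimension at most three.
\end{theorem}

The proofs do not use semicontinuity or the dlt case. In Section~2 we show that
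a divisor $E$ can be moved onto $S$ without increasing its log discrepancy,
provided that the two are joined by a suitable smooth surface germ. In
Section~3 we build such a germ from a chain of rational curves, and we find the
chain with the Minimal Model Program. The last section deduces the theorems from
a formula for $\mld(W_S;S,B_S)$ that is valid for every $\QQ$-Gorenstein $X$.

Several ideas come from earlier work. The plan of cutting a space of arcs by few
equations is that of \cite{EMY} and \cite{EM}. Our spaces of discs are analytic
variants of the finite dimensional models of Grinberg--Kazhdan \cite{GK} and
Drinfeld \cite{Dr}, and their dimension is estimated in the spirit of Mori's
bound for spaces of curves \cite[II.1]{Ko}. The theorem of Hacon and
M\textsuperscript{c}Kernan \cite{HM} was used in \cite{NS1} to produce arcs.
The use of the Minimal Model Program is modeled on the connectedness theorems
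of \cite{Bi2} and \cite{FS}.

\section{Equations for liftable discs}

In this section and the next, $(X,Y)$ is any pair, $\pi:X\to Z$ is a contraction
onto an affine variety, and $-(K_X+Y)$ is nef over $Z$. We fix a log resolution
$f:X'\to X$ obtained by blow-ups, so that there is an effective exceptional
divisor $F$ with $-F$ ample over $X$. Let $G=G_1+\dots+G_l$ be a simple normal
crossing divisor containing the exceptional locus and the support of
$f^{-1}(Y)$. Put $a_i=a(G_i;X,Y)$ and $B=\sum_i(1-a_i)G_i$. Then
\begin{equation}\label{hyp}
K_{X'/X}+B\geq0,\qquad -(K_{X'}+B)\ \text{is nef over}\ Z.
\end{equation}
Let $E$ and $S$ be distinct components of $G$, with $a(S;X,Y)=0$, and write
$a(E)=a(E;X,Y)$.

Let $\cO=\CC\{s,t\}$ be the ring of convergent power series, and let $\Sigma$
be its punctured spectrum. We say that a morphism $\varphi:\Sigma\to X'$, with
image not contained in $G$, \emph{joins} $E$ to $S$ if:
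\begin{enumerate}
\item[(J1)] the axis $t=0$ has multiplicity one in $\varphi^*E$, and appears in
no other $\varphi^*G_i$;
\item[(J2)] the axis $s=0$ appears in $\varphi^*S$, and in no other
$\varphi^*G_i$;
\item[(J3)] $X$ is a local complete intersection along the image of
$\{st\neq0\}$.
\end{enumerate}
An \emph{arc} means a germ of a holomorphic map from $(\CC,0)$.

\begin{theorem}\label{collision}
If $E$ can be joined to $S$, then there is an arc $\alpha$ on $X'$, not
contained in $G$, such that $\alpha(0)\in S$,
$\pi f(\alpha(0))\in\pi f(E)$, and
$$\sum_ia_i\ord_\alpha(G_i)\leq a(E).$$
\end{theorem}

We need two lemmas, which are proved at the end of the section. The first is a
form of Hensel's lemma, due to Tougeron and Elkik \cite{El}.

\begin{lemma}\label{hensel}
Let $A$ be a finitely generated $\CC$-algebra and
$I\subset A[x_1,\dots,x_N]$ an ideal. There is an ideal $H\supseteq I$, whose
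zero set is the nonsmooth locus of $V(I)\to\Spec A$, with the following
property. Suppose given a $\CC$-algebra map $A\to\cO$, a point $x\in\cO^N$, and
nonzero elements $\mu\in H(x)$ and $\eta\in(s,t)$, such that
$I(x)\subseteq(\mu^2\eta)$. Then there is $x'\equiv x\pmod{\mu\eta}$ with
$I(x')=0$.
\end{lemma}

For a closed disc $\overline\Delta$, let $\mathcal A$ be the Banach algebra of
continuous functions on $\overline\Delta$ that are holomorphic in the interior.

\begin{lemma}\label{equations}
Let $\Psi$ be a holomorphic map from an open subset of $\CC^N$ to $\CC^N$. Let
$x_0$ be a holomorphic map from a neighborhood of $\overline\Delta$ to the
domain of $\Psi$, such that $\det\Psi'(x_0)$ has $\lambda$ zeros in $\Delta$
and none on $\partial\Delta$. Then near $\Psi(x_0)\in\mathcal A^N$ there are
holomorphic maps $\zeta\mapsto x_\zeta\in\mathcal A^N$ and
$\zeta\mapsto w_\zeta\in\CC^\lambda$, with values $x_0$ and $0$ at $\Psi(x_0)$,
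such that $\Psi(x_\zeta)=\zeta$ whenever $w_\zeta=0$.
\end{lemma}

We also use standard facts on constructible subsets of complex spaces
\cite{Lo}: they are preserved by proper maps, their closures are analytic, and
they satisfy curve selection.

\begin{proof}[Proof of Theorem~\ref{collision}]
\emph{Step 1: passing to a cone.}
Let $L$ be very ample on $X$, and consider the normal affine variety
$$C=\Spec\bigoplus_{k\geq0}H^0(X,L^k)\subset\CC^N,\qquad n=\dim C.$$
It contains, as an open subset, the complement of the zero section in the total
space of $L^{-1}$. Let $U$ be the part of this open subset lying over the local
complete intersection locus of $X$. Let $\rho:T\to X'$ be the total space of
$f^*L^{-1}$, with zero section $G_0$, and let $g:T\to C$ be the natural proper
birational map. We keep the names $G_i$, $E$, $S$, $B$ for the pull-backs to
$T$, and we put $a_0=0$.

Since $\cO$ is factorial, line bundles on $\Sigma$ are trivial, so $\varphi$
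lifts to $T\setminus G_0$. The composition with $g$ extends across the origin
to a holomorphic germ $\Phi_0:(\CC^2,0)\to C$. Choose a point $v$ in its image,
outside $g(G_0+G)$, and a morphism $\theta:C\to\CC^n$ that is \'etale at $v$.
Let $R$ and $R_U$ be the zero divisors of
$d\theta_1\wedge\dots\wedge d\theta_n$ on $T$ and on the Gorenstein variety
$U$, respectively. Put
$$P=R+G_0+B.$$
We have $K_T+G_0\sim\rho^*K_{X'}$, and $R=g^*R_U+\rho^*K_{X'/X}$ over $U$.
Hence (\ref{hyp}) gives
\begin{equation}\label{P}
P\geq g^*R_U\ \text{over}\ U,\qquad -P\ \text{is nef over}\ C.
\end{equation}
Choose $h\in\cO(C)$ with $h(v)\neq0$, vanishing on $g(G_0+G)$, and lying in the
ideal given by Lemma~\ref{hensel} for $\theta$. The set $\{h\neq0\}$ is
contained in $U$. Over it, $g$ is an isomorphism, $\theta$ is \'etale, and
$P=0$. An arc or a disc in $C$ that is not contained in $\{h=0\}$ lifts uniquely
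to $T$, so its orders along divisors on $T$ are defined.

For $k\gg0$, the divisor $-(\rho^*F+kG_0)$ is linearly equivalent to the
pull-back of an ample divisor on $X'$. Hence a large multiple $F_0$ of
$\rho^*F+kG_0$ gives ideals $\fb,\fa_0,\dots,\fa_l\subseteq\cO(C)$, each
containing a power of $h$, with
$$\fb\cO_T=\cO_T(-F_0),\qquad\fa_i\cO_T=\cO_T(-F_0-G_i).$$
Thus, for every arc $\gamma$ as above,
\begin{equation}\label{orders}
\ord_\gamma(G_i)=\ord_\gamma(\fa_i)-\ord_\gamma(\fb).
\end{equation}
Let $\beta$ be the coefficient of $S$ in $F_0$.

\smallskip
\emph{Step 2: choosing a minimal degeneration.}
Fix an integer $\kappa\geq1$, to be specified shortly. A \emph{marked disc}
consists of a holomorphic map $\gamma:\Delta\to C$ from a disc centered at $0$,
with $h\circ\gamma\not\equiv0$, and a point $\tau\in\Delta\setminus\{0\}$, such
that:
\begin{itemize}
\item $\gamma$ has order one along $E$ at $0$, and order $\kappa$ along $S$ at
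$\tau$;
\item all its other orders along $G_0,\dots,G_l$ at these two points are zero;
\item $\gamma(\Delta\setminus\{0,\tau\})\subset U$.
\end{itemize}
A \emph{collision} consists of germs $\Phi:(\CC^2,0)\to C$ and
$\tau(s)\in s\CC\{s\}$, with $h(\Phi(0,t))\not\equiv0$, such that
$(\Phi(s,\cdot),\tau(s))$ is a marked disc on a fixed small $\Delta$ for all
small $s\neq0$. Its \emph{limit} is the arc $\delta=\Phi(0,\cdot)$. We always
take $\Delta$ so small that $h\circ\delta$ has no zero on
$\overline\Delta\setminus\{0\}$.

Write $P\cdot\gamma$ for the sum of the orders of $\gamma$ along $P$ at all
points of $\Delta$. For every collision and every small $s\neq0$, we have
\begin{equation}\label{nef}
P\cdot\Phi(s,\cdot)\leq\ord_\delta(P).
\end{equation}
To see this, resolve the lift of $\Phi$ to $T$ by blowing up points over the
origin. Let $P'$ be the pull-back of $P$ to the resulting surface, and
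$\overline P$ its push-forward to $(\CC^2,0)$. By (\ref{P}) and the negativity
lemma, $P'$ is at least the pull-back of $\overline P$. Hence $\ord_\delta(P)$
is at least the intersection number of $\overline P$ with $\{s=0\}$, which
equals $P\cdot\Phi(s,\cdot)$.

Call a limit $\delta$ \emph{good} if $\ord_\delta(\fb)<\kappa(\beta+1)$. If
$S=G_i$, then the elements of $\fa_i$ vanish to order at least
$\kappa(\beta+1)$ at $\tau(s)$, hence also at $0$ along $\delta$. By
(\ref{orders}), a good limit therefore has positive order along $S$. Moreover,
$\delta(0)$ lies in the closed set $g(E)$. So it is enough to find a good limit
with $\sum_ia_i\ord_\delta(G_i)\leq a(E)$, and to project it to $X'$.

Good limits exist for a suitable $\kappa$. Let $b$ be the multiplicity of
$\{s=0\}$ in $\varphi^*S$. By (J2), some element of $\fb$ pulls back under
$\Phi_0$ to $s^{b\beta}w(s,t)$, where $w(0,t)$ has finite order $c$. Take $k>c$
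so large that $h(\Phi_0(t^k,t))\not\equiv0$, and put $\kappa=kb$. By (J1)--(J3),
$$\Phi(s,t)=\Phi_0((t-s)^k,t),\qquad\tau(s)=s$$
is a collision. Its limit has order at most $\kappa\beta+c$ along $\fb$, so it
is good. We keep this $\kappa$ from now on.

Let $e$ be the smallest order of $h$ along a good limit. Arcs of order $e$ along
$h$ have bounded orders along $R$ and the $G_i$, so their orders along $P$ take
only finitely many values. Among the good limits of order $e$, choose $\delta$
with $\ord_\delta(P)$ minimal, and let $(\Phi,\tau)$ be a collision with limit
$\delta$.

\smallskip
\emph{Step 3: a finite dimensional space of discs.}
Take $j\gg0$ and put $p=je$. Weierstrass division by $h(\Phi)^j$ gives
$$\theta(\Phi)-\theta(\delta)=s\,h(\Phi)^ju+r_s(t),$$
where $u\in\cO^n$, and $r_s$ is a polynomial in $t$ of degree less than $p$,
with $r_0=0$. Apply Lemma~\ref{hensel} to $\theta$, with the $\cO$-point
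$\theta(\delta)+r_s$ of $\CC^n$ and the approximate solution $\Phi$. We may take
for $\mu$ a unit times $h(\Phi)$, and $\eta=s\mu^{j-2}$. We get a germ $\Phi'$
in $C$ with
$$\theta(\Phi')=\theta(\delta)+r_s,\qquad
\Phi'\equiv\Phi\pmod{s\,h(\Phi)^{j-1}}.$$
Then $h(\Phi')$ is a unit times $h(\Phi)$, and the two germs agree where $h$
vanishes. Since $\fb$ and the $\fa_i$ contain $h^{j-2}$, their pull-backs are
unchanged. By (\ref{orders}), $(\Phi',\tau)$ is again a collision with limit
$\delta$. We replace $\Phi$ by $\Phi'$.

Let $\Omega\subset\CC^{np}$ be a small ball around $0$ in the space of
$\CC^n$-valued polynomials of degree less than $p$. The map $\theta$ is \'etale
along $\delta(\partial\Delta)$. So for $r\in\Omega$, the map $\theta(\delta)+r$
has a unique lift $\gamma_r$ to $C$, close to $\delta$, on a fixed annulus
around $\partial\Delta$. Let $\cD\subseteq\Omega$ be the analytic set where all
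negative Laurent coefficients of $\gamma_r$ vanish. For $r\in\cD$, Cauchy's
formula extends $\gamma_r$ to a map $\overline\Delta\to C$ that depends
holomorphically on $r$, and $h\circ\gamma_r$ has exactly $e$ zeros. By
construction, $r_s\in\cD$ and $\gamma_{r_s}=\Phi(s,\cdot)$.

Let $\cM^\circ\subseteq\cD\times\Delta$ be the set of $(r,\tau)$ for which
$(\gamma_r,\tau)$ is a marked disc. This set is constructible. For the
conditions on orders, this follows from (\ref{orders}). The last condition fails
on the image of a constructible subset of
$\{(r,\tau,t)\mid h(\gamma_r(t))=0\}$, and this space is finite over
$\cD\times\Delta$. Hence the closure $\cM$ of $\cM^\circ$ is analytic, and it
contains $(0,0)$.

\smallskip
\emph{Step 4: counting equations.}
Fix a small $s\neq0$ and put $\gamma=\Phi(s,\cdot)$. Surround the zeros of
$h\circ\gamma$ by small disjoint discs. For $r$ near $r_s$, the map
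$\theta(\delta)+r$ has a unique lift close to $\gamma$ on the complement of
these discs. We count equations on $(r,\tau)$, vanishing at $(r_s,\tau(s))$,
which ensure that this lift extends to a marked disc.

Consider first an unmarked zero. Its image lies in $U$, so near this image $C$
is defined in $\CC^N$ by $N-n$ equations. Together with $\theta$, they give a
map $\Psi$ to $\CC^N$ whose Jacobian determinant defines $R_U$ on $U$. By
Lemma~\ref{equations}, applied to $\zeta=(0,\theta(\delta)+r)$, the number of
equations needed is the order of $\gamma$ along $R_U$ at this point. By
(\ref{P}), this is at most its order along $P$.

At a marked point, apply Lemma~\ref{equations} to $\theta\circ g$ in a chart of
$T$. If $\gamma$ has order $\lambda$ along $R$ there, then $\lambda$ equations
give a lift to $T$ close to that of $\gamma$. At $0$, one more equation makes
the lift meet $E$ at $t=0$, and $\lambda+1$ is the order along $P$ plus $a(E)$.
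At $\tau(s)$, another $\kappa$ equations give contact of order at least $\kappa$
with $S$ at $t=\tau$, and $\lambda+\kappa$ is the order along $P$. By Rouch\'e's
theorem, these lifts have no further contact with $G_0+G$ in the two small
discs.

The local lifts agree with the outer one on the boundary circles, so they glue
to a marked disc. We have used at most $P\cdot\gamma+a(E)$ equations in
$\CC^{np+1}$. By (\ref{nef}) and the upper semicontinuity of dimension,
$$\dim_{(0,0)}\cM\geq np+1-\ord_\delta(P)-a(E).$$
Therefore $\cM_0=\{r\mid(r,0)\in\cM\}$ satisfies
\begin{equation}\label{lower}
\dim_0\cM_0\geq np-\ord_\delta(P)-a(E).
\end{equation}

\smallskip
\emph{Step 5: comparison with jets.}
Let $r\in\cM_0$ be small. By curve selection, the germ of $\gamma_r$ at $0$ is
the limit of a collision. It is good, because
$\ord_{\gamma_r}(\fb)\leq\ord_\delta(\fb)$. As $h\circ\gamma_r$ has only $e$
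zeros, the choice of $\delta$ forces
\begin{equation}\label{minimal}
\ord_{\gamma_r}(h)=e,\qquad\ord_{\gamma_r}(P)\geq\ord_\delta(P).
\end{equation}
In particular, the orders $\lambda,\nu_0,\dots,\nu_l$ of this germ along
$R,G_0,\dots,G_l$ are bounded in terms of $e$. We may assume that they are less
than $p/2$.

The jets on $T$ modulo $t^p$ with given orders $\lambda,\nu_i$ form a set of
dimension at most $np-\sum_i\nu_i$. The map induced by $\theta\circ g$ on this
set has fibers of dimension at least $\lambda$. Indeed, in local coordinates,
adding $t^{p-\lambda}w$ to a jet changes neither its orders nor its image if $w$
is killed by the Jacobian matrix modulo $t^\lambda$. Such $w$ form a vector
space of dimension $\lambda$. So the image is constructible, of dimension at
most $np-\lambda-\sum_i\nu_i$.

The map $r\mapsto\theta(\delta)+r\bmod t^p$ is a translation of $\CC^{np}$. It
takes a neighborhood of $0$ in $\cM_0$ into finitely many such images. By
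(\ref{lower}), there is therefore a small $r\in\cM_0$ with
$$\lambda+\sum_i\nu_i\leq\ord_\delta(P)+a(E).$$
On the other hand, (\ref{minimal}) gives
$\ord_\delta(P)\leq\lambda+\sum_i(1-a_i)\nu_i$. Hence
$\sum_ia_i\nu_i\leq a(E)$, and $\gamma_r$ is the required good limit.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{hensel}]
Let $\mathbf f$ be a column of generators of $I$, with Jacobian matrix $J$. Let
$H$ be the ideal of those $h$ for which there is a polynomial matrix $Q$ with
$h\mathbf f\equiv JQ\mathbf f\pmod{I^2}$. It contains $I$. On $V(I)$, it
vanishes exactly where $I/I^2\to(A[x]/I)^N$ fails to be locally split injective,
and this is the nonsmooth locus.

Allowing coefficients in $\cO$, we may write $\mu=h(x)$ for such an $h$ and $Q$.
Put $x_1=x-Q(x)\mathbf f(x)/\mu$. Then $x_1\equiv x\pmod{\mu\eta}$, so $h(x_1)$
is a unit times $\mu$. Taylor's formula gives $I(x_1)\subseteq(\mu^2\eta^2)$.
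Iterating, we obtain a formal solution $x+\mu\eta w$. By Artin approximation
\cite{Ar}, we may take $w$ convergent.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{equations}]
By the theory of elementary divisors, multiplication by $\Psi'(x_0)$ is
injective on $\mathcal A^N$, with image of codimension $\lambda$. Choose a
complement $\Lambda\simeq\CC^\lambda$ of this image. By the inverse function
theorem, the map $\mathcal A^N\times\Lambda\to\mathcal A^N$,
$(x,w)\mapsto\Psi(x)+w$, is biholomorphic near $(x_0,0)$. Its inverse gives the
required maps.
\end{proof}

\section{Rational curves in the fibers}

We keep the notation fixed at the beginning of Section~2, and assume that
$\dim X\geq2$.

\begin{proposition}\label{join}
Let $q\in E$ be a point lying on no other component of $G$. If a chain of
rational curves in $X'$ connects $q$ to a point of $S$, then there is a morphism
$\varphi:\Sigma\to X'$ satisfying {\rm (J1)} and {\rm (J2)}.
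\end{proposition}

\begin{proof}
Embed $X'$ in a projective space. In this proof, $C\subset\CC^N$ is the affine
cone over its closure, $I$ is the ideal of $C$, and
$C^\circ\subset C\setminus\{0\}$ is the smooth open subset over $X'$. Let $H$ be
a power of the homogeneous ideal of $C\setminus C^\circ$ that is contained in
the ideal of Lemma~\ref{hensel}, for $A=\CC$. Suppose that $H$ is generated in
degrees at most $w$.

Call a germ $(\CC^2,0)\to C$ a \emph{wedge} if it maps the complement of the
origin into $C^\circ$. Say that an arc $\delta$ in $C^\circ$ is \emph{reached}
if there is a wedge $\Psi$ whose induced map $\Sigma\to X'$ satisfies (J1), with
$\Psi(0,t)=t^d\delta(t)$ for some $d\geq0$. Condition (J1) depends only on $\Psi$
modulo $t^2$. The constant arcs over $q$ are reached: take
$\Psi(s,t)=\gamma(st)$, where $\gamma$ lifts an arc transversal to $E$ at $q$.

We claim that if a constant arc $y\in C^\circ$ is reached, then there is an
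$m\geq1$ with the following property. Whenever $\Phi$ is a wedge with
$$\Phi\equiv s^cy\pmod{t^m},\qquad\Phi(0,t)=t^{c}\delta(t),$$
for some $c\geq0$ and some arc $\delta$ in $C^\circ$, the arc $\delta$ is
reached.

Let $\Psi$ reach $y$, with $\Psi(0,t)=t^dy$. Choose $b\geq dw$ with
$t^b\in H(\Psi)$, and put $m=4b+2$. Given $\Phi$, choose $a\geq cw$ with
$s^a\in H(\Phi)$, and put $k=4a+2$. Define
$$\Phi_1=t^d\Phi,\qquad\Psi_1=s^c\Psi(s^k,t),\qquad
\Theta_0=\Phi_1+\Psi_1-s^ct^dy.$$
Then $\Theta_0\equiv\Phi_1\pmod{s^k}$ and $\Theta_0\equiv\Psi_1\pmod{t^m}$.
Since $C$ is a cone, $\Phi_1$ and $\Psi_1$ map to $C$, so
$I(\Theta_0)\subseteq(s^kt^m)$.

The monomial $s^at^b$ lies in $H(\Phi_1)$ and in $H(\Psi_1)$. Hence it lies in
$H(\Theta_0)+(s^k)$ and in $H(\Theta_0)+(t^m)$. Its square $\mu$ therefore lies
in $H(\Theta_0)+(s^kt^m)$. As $s^kt^m=\mu^2s^2t^2$, we get
$\mu\in H(\Theta_0)$.

Lemma~\ref{hensel} now gives a germ $\Theta$ in $C$ with
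$\Theta\equiv\Theta_0\pmod{\mu s^2t^2}$. Then $\mu\in H(\Theta)$, so $\Theta$
maps $\{st\neq0\}$ into $C^\circ$. Moreover, $\Theta\equiv\Phi_1\pmod s$ and
$\Theta\equiv\Psi_1\pmod{t^2}$. Thus $\Theta$ is a wedge that reaches $\delta$,
and the claim is proved.

Suppose that $y$ is reached, and that a rational curve in $X'$ contains the
image of $y$ and another point. Parametrize this curve by a vector $\Lambda(s,t)$
of forms of the same degree without common zeros on $\PP^1$, so that
$\Lambda(1,0)=y$ and $\Lambda(0,1)$ lies over the second point. The claim for
$\Phi=\Lambda(s^m,t^m)$ shows that $\Lambda(0,1)$ is reached. Moving along the
chain, we reach a point $y$ over $S$.

Finally, let $\delta$ be an arc through $y$ whose image in $X'$ is contained in
$S$ and in no other component of $G$. The claim for $\Phi(s,t)=\delta(t^m)$
gives a wedge satisfying both (J1) and (J2).
\end{proof}

\begin{proposition}\label{chains}
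Let $z\in\pi f(S)$, and let $X'_z$ be the fiber over $z$. Assume that no $G_i$
with $a_i<0$ meets $S\cap X'_z$. Then:
\begin{enumerate}
\item no $G_i$ with $a_i<0$ meets $X'_z$;
\item every point of $X'_z$ is connected to a point of $S$ by a (possibly empty)
chain of rational curves in $X'_z$.
\end{enumerate}
\end{proposition}

We use generalized pairs in the sense of \cite{BZ}, with nef part
$M=-(K_{X'}+B)$. Subscripts denote push-forwards to other models. We need the
following known results.

\smallskip
(a) Let $X_1$ be $\QQ$-factorial, klt and projective over $Z$, and let
$(X_1,\Gamma+M_1)$ be generalized log canonical. If $A$ is ample and
$\epsilon>0$, then $\Gamma+M_1+\epsilon A$ is $\RR$-linearly equivalent to a big
klt boundary \cite[Section~4]{BZ}. By \cite{BCHM}, a relative Minimal Model
Program for $K_{X_1}+\Gamma+M_1+\epsilon A$, with scaling of $A$, ends with a
Mori fiber space or with a model on which this divisor is relatively semiample.
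We call it an \emph{$\epsilon$-program}. The transform of $A$ is positive on
each contracted ray, so each step is negative for $K+\Gamma+M$. Hence all models
are $\QQ$-factorial and klt, and the generalized pair remains log canonical.

(b) Let $c:X_1\to Z'$ be a contraction, and suppose that $-(K_{X_1}+\Gamma)$ is
$c$-ample for some klt boundary $\Gamma$. Then for every resolution
$X''\to X_1$, the fibers of $X''\to Z'$ are rationally chain connected
\cite{HM}. This applies to all the contractions in (a), and to the identity of a
klt variety.

(c) If $-(K_{X_1}+\Gamma+M_1)$ is ample for a contraction, then the non-klt locus
of the generalized pair $(X_1,\Gamma+M_1)$ is connected near each fiber
\cite[Lemma~2.14]{Bi1}.

\begin{lemma}\label{izumi}
In the setting of {\rm (a)}, suppose that $X_1\to Z$ is a contraction and that
$K_{X_1}+\Gamma+M_1=-N$, where $N$ is effective and meets the fiber over $z$.
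Let $q\notin\Supp N$ be a point of this fiber. If $\epsilon$ is small and
rational, then some contraction in an $\epsilon$-program over $Z$ has a positive
dimensional fiber through $q$, all the previous steps being isomorphisms near
$q$. This fiber meets the transform of $N$.
\end{lemma}

\begin{proof}
We may assume that $A$ is Cartier. Let $N_0$ be a component of $N$ that meets
the fiber, and let $c>0$ be its coefficient. On a resolution of $X_1$, choose a
point $y$ over $q$, and a point $y'$ over $z$ on the strict transform of $N_0$.
Consider the total space of the pull-back of $-A$, and the orders of vanishing at
the points $y$ and $y'$ of its zero section. These are divisorial valuations of
the normal ring $\bigoplus_kH^0(X_1,kA)$, centered at the same maximal ideal. By
Izumi's theorem \cite{Re}, they are linearly comparable. So there is a constant
$c'$ such that
\begin{equation}\label{iz}
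k+\operatorname{mult}_{y'}\sigma\leq c'(k+\operatorname{mult}_y\sigma)
\end{equation}
for all nonzero $\sigma\in H^0(X_1,kA)$.

Suppose that the first assertion fails. Then the program does not end with a
Mori fiber space, and it is an isomorphism near $q$. Since $Z$ is affine,
semiampleness on the last model gives an effective divisor
$\Theta\sim_\RR\epsilon A-N$ on $X_1$ that avoids $q$. Approximate $\Theta+N$ by
a $\QQ$-divisor that has the same support and is $\QQ$-linearly equivalent to
$\epsilon A$. This gives, for some $k>0$, a section $\sigma$ of $kA$ with
$\sigma(q)\neq0$ and $\ord_{N_0}\sigma\geq kc/(2\epsilon)$. For small $\epsilon$
this contradicts (\ref{iz}). The last assertion holds because the transform of
$N$ is positive on every contracted ray.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{chains}]
Put
$$Q=\sum_{a_i<0}(-a_i)G_i,\qquad Q'=\sum_{a_i>1}(a_i-1)G_i,\qquad
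\Gamma=B-Q+Q'.$$
Then $\Gamma$ is a boundary, in which $S$ and the components of $Q$ have
coefficient one. Moreover, $K_{X'}+\Gamma+M=Q'-Q$, and $Q'$ is $f$-exceptional.
After shrinking $Z$, we may assume that $S$ and $Q$ are disjoint.

Consider a $(K+\Gamma+M)$-negative extremal contraction of a model $X_j$ as in
(a), on which $S_j$ and $Q_j$ are disjoint. We claim that
\begin{equation}\label{disjoint}
\text{no fiber of the contraction meets both $S_j$ and $Q_j$.}
\end{equation}
Indeed, for small $\eta>0$, we may apply (c) to
$$(1-\eta)(\Gamma_j+M_j)+\eta(S_j+\Supp Q_j).$$
Its non-klt locus is $S_j\cup\Supp Q_j$, since $X_j$ is klt. This proves
(\ref{disjoint}). In particular, $S$ and $Q$ remain disjoint after such a step.

Run an $\epsilon$-program for $(X',\Gamma+M)$ over $X$, using an ample divisor
that is numerically equivalent to $-F$ over $X$. Let $X_1$ be the resulting
model. The divisor $S$ is not contracted, because $Q'_j-Q_j$ is nonnegative on
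curves in $S_j$ through a general point. The divisor $Q'_1-Q_1-\epsilon F_1$ is
nef over $X$, and its push-forward to $X$ is $\leq0$. By the negativity lemma,
it is itself $\leq0$. For small $\epsilon$, this forces $Q'_1=0$. Thus
$$K_{X_1}+\Gamma_1+M_1=-Q_1.$$
Since $K_{X'}+B+M=0$, the generalized pair $(X_1,\Gamma_1+Q_1+M_1)$ has the same
log discrepancies as $(X,Y)$. It is log canonical outside $Q_1$.

If (1) fails, then $Q_1$ must therefore meet the fiber over $z$. Apply
Lemma~\ref{izumi} with $N=Q_1$ and a point $q\in S_1$ over $z$. The conclusion
contradicts (\ref{disjoint}). This proves (1), and after shrinking $Z$ we may
assume that $Q=0$.

Let $q\in X'_z$, and choose $q_1\in X_1$ with $(q,q_1)$ in the graph of
$X'\dashrightarrow X_1$. If $q_1\notin S_1$, apply Lemma~\ref{izumi} to the
boundary $\Gamma_1-S_1$ and $N=S_1$. We obtain a contraction $X_j\to Z'$ whose
fiber through $q_1$ meets $S_j$. If $q_1\in S_1$, take the identity of $X_1$
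instead. On a common resolution of $X'$, $X_1$ and $X_j$, the inverse image of
this fiber contains a point over $q$ and a point of the strict transform of $S$.
It is rationally chain connected by (b). Projecting a chain to $X'$ proves (2).
\end{proof}

\section{Log discrepancies along fibers}

Let $\pi$, $Y$, $S$ and $W$ be as in Theorem~\ref{places}, except that $X$ is
only assumed to be normal and $\QQ$-Gorenstein. The existence of $W$ implies
$\dim X\geq2$. Choose $f$ and $G$ as in Section~2, so that $S$ is a component of
$G$ and the inverse image of $W$ is a union of components of $G$. We say that
these components lie \emph{over} $W$; the divisor $S$ is not one of them. Joining
is now understood over some affine open subset of $Z$.

\begin{theorem}\label{formula}
If $(X,Y)$ is log canonical near $\pi^{-1}(W)$, then $\mld(W_S;S,B_S)$ is the
minimum of $a(E;X,Y)$ over the components $E$ of $G$ that lie over $W$ and can be
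joined to $S$. Otherwise,
$$\mld(W_S;S,B_S)=\mld(\pi^{-1}(W);X,Y)=-\infty.$$
\end{theorem}

\begin{proof}
If $(X,Y)$ is not log canonical near $\pi^{-1}(W)$, then
Proposition~\ref{chains}(1) shows that some $G_i$ with $a_i<0$ meets $W_S$. Hence
both invariants are $-\infty$.

In the log canonical case, we may shrink $Z$ around $W$ so that all $a_i\geq0$.
The usual computation on a log resolution gives
\begin{equation}\label{minima}
\begin{aligned}
\mld(\pi^{-1}(W);X,Y)&=\min\{a_i\mid G_i\ \text{over}\ W\},\\
\mld(W_S;S,B_S)&=\min\{a_i\mid G_i\ \text{over}\ W,\ G_i\cap S\neq\emptyset\}.
\end{aligned}
\end{equation}
If $E$ meets $S$, then a surface germ transversal to $E\cap S$ at a general point
joins $E$ to $S$. Conversely, suppose that $E$ lies over $W$ and can be joined to
$S$. Let $\alpha$ be the arc given by Theorem~\ref{collision}. The point
$\alpha(0)\in S$ maps to $W$, so it lies on some $G_i$ over $W$. Therefore
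$$\mld(W_S;S,B_S)\leq a_i\leq\sum_ka_k\ord_\alpha(G_k)\leq a(E;X,Y).$$
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{places}]
By Theorem~\ref{formula} and (\ref{minima}), we may assume that $(X,Y)$ is log
canonical, and it is enough to join to $S$ every component $E$ over $W$. Choose
a general point $q\in E$, and replace $Z$ by an affine neighborhood of its image
$z\in W$. Propositions~\ref{chains} and \ref{join} give a morphism satisfying
(J1) and (J2). Condition (J3) holds because $X$ is a local complete intersection.
This proves Theorem~\ref{places}.

For Theorem~\ref{main}, apply this to $(X,D+Y)$, with $S$ the strict transform of
$D$. By adjunction, $(S,B_S)$ has the same log discrepancies as $(D,Y\vert_D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
The assertion is local. So we may assume that $X=H_1\cap\dots\cap H_{c-1}$ and
$D=X\cap H_c$, where the divisors $H_i\subset V$ are given by a regular sequence.
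The partial intersections are normal near $D$, and $V$ is smooth at the smooth
points of $D$. View the $Y_i$ as subschemes of $V$, and put $Y'=Y+\sum_iH_i$. As
in \cite{EM}, repeated use of the easy inequality of adjunction
\cite[17.2]{kollar} gives
$$\mld(W;V,Y')\leq\mld(W;X,D+Y)\leq\mld(W;D,Y\vert_D).$$

The blow-up of $V$ along $D$ has normal Cartier exceptional divisor
$D\times\PP^{c-1}$, with log discrepancy zero for $(V,Y')$. Adjunction induces on
it the sum of the pull-back of $Y\vert_D$ and the coordinate hyperplanes of
$\PP^{c-1}$. Let $S$ be its strict transform on a log resolution
$\widetilde V\to V$. Computing on the product of $\PP^{c-1}$ with a log
resolution of $D$, we get
$$\mld(W_S;S,B_S)=\mld(W;D,Y\vert_D).$$
It remains to show that $\mld(W;V,Y')=\mld(W_S;S,B_S)$.

In case (1), add the effective $\QQ$-Cartier divisor $-K_{V'/V}$ to the inverse
image of $Y'$. This gives a pair on $V'$ with the same log discrepancies as
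$(V,Y')$, and it satisfies the nefness hypothesis over $V$. We conclude by
applying Theorem~\ref{places} to $V'\to V$.

In case (2), recall that $V$ is normal and Gorenstein, and that its smooth locus
is the locus of rank $2r$. We apply Theorem~\ref{formula} to the identity of $V$.
It is enough to join to $S$ each component $E$ over $W$. Let $\gamma$ be the
image in $V$ of an arc transversal to $E$ at a general point, and let
$x=\gamma(0)\in D$. After splitting off an invertible block and changing $m$ and
$r$ accordingly, we may assume that $(V,x)$ is analytically the germ at $0$ of
the image of
$$\psi:\CC^{2r\times m}\times\CC^k\longrightarrow\CC^{m\times m}\times\CC^k,
\qquad\psi(A,y)=(A^{T}JA,y).$$
Here $J$ is the sum of $r$ standard symplectic blocks $J_2$. Where $A$ has rank
$2r$, the map $\psi$ is a submersion onto the smooth locus of its image. The set
where $A$ has smaller rank has codimension at least $m-2r+1\geq3$.

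Let $S^\circ\subset S$ be a dense open subset that avoids the other components
of $G$, and along which $\widetilde V$ is isomorphic to the blow-up of $D$. Choose
an arc $\delta$ in $D$ through $x$ whose general point is a smooth point of $D$
in the image of $S^\circ$. By the normal form of skew-symmetric matrices over
$\CC\{t\}$, the matrix part of each of $\gamma$ and $\delta$ can be written as
$$A(t)^T\Big(\bigoplus_{i=1}^rt^{e_i}J_2\Big)A(t),\qquad e_i\geq1.$$
Distribute the scalar factors among the rows of $A$. For every $p\geq1$, this
gives holomorphic lifts $u$ and $u'$ under $\psi$, with
$$\psi(u)=\gamma(s^4t),\quad u\equiv0\ (\mathrm{mod}\ s^2),\qquad
\psi(u')=\delta(t^{2p}),\quad u'\equiv0\ (\mathrm{mod}\ t^p),$$
where $u'$ depends only on $t$. For a general constant vector $w$, put
$$\Phi(s,t)=\psi(u+u'+st^pw).$$
By a dimension count, $\Phi$ maps $\{st\neq0\}$ into the smooth locus of $V$. Its
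image is not contained in that of $G$, so by properness it lifts to a morphism
$\Sigma\to\widetilde V$, which satisfies (J3). We have
$\Phi\equiv\gamma(s^4t)\pmod{t^p}$, which gives (J1) for $p\gg0$. Finally,
$\Phi(0,t)=\delta(t^{2p})$ and $\partial_s\Phi(0,t)=t^pd\psi_{u'(t)}(w)$. Since
$\psi$ is a submersion at $u'(t)$ for small $t\neq0$, the normal direction to $D$
defined by this vector lies in $S^\circ$ for general $t$. This gives (J2), and
finishes case (2).

For the last assertion, a variety with a projective crepant resolution is itself
of kind (1). Now let $X$ be Gorenstein, and locally of codimension three in a
smooth variety $X_0$. By \cite{BE}, $X$ is locally the scheme-theoretic inverse
image of the variety $V_0$ of skew-symmetric matrices of size $2r+3$ and rank at
most $2r$, under a map from $X_0$ to the space of all skew-symmetric matrices of
that size. The variety $V_0$ is Cohen--Macaulay of codimension three. So the
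equations of the graph of this map form a regular sequence on $X_0\times V_0$,
and they cut out $X$.
\end{proof}

\begin{remark}\label{ex1}
The complete intersection hypothesis in Theorem~\ref{main} cannot be replaced by
a klt or plt hypothesis. Here is a projective form of the example in \cite{NS2}.
Let $\mu_3$ act on $\PP^2$ with weights $(0,1,2)$ and on $\AA^2$ with weights
$(1,1)$. Put $X=(\PP^2\times\AA^2)/\mu_3$ and $Z=\AA^2/\mu_3$, and let $W$ be the
vertex of $Z$. Let $D$ be the image of the product of the Fermat cubic with
$\AA^2$. The action is free on the cubic, so $D$ is smooth and lies in the smooth
locus of $X$. Moreover, $K_X+D\sim_\QQ0$. For $Y=0$, the right side in
Theorem~\ref{main} equals $2$. The left side equals $5/3$, because the fiber
contains three terminal points of type $\frac13(1,2,1,1)$.
\end{remark}

\begin{remark}\label{ex2}
The nefness hypothesis is sharp. Let $X=\PP^1\times\AA^2$, $Z=\AA^2$,
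$W=\{0\}$ and $D=\{\infty\}\times\AA^2$. Let $Y$ be $q$ times the point $(0,0)$,
with $0\leq q\leq3$. The two sides in Theorem~\ref{main} are $\min\{2,3-q\}$ and
$2$. They agree exactly when $q\leq1$, which is exactly when $-(K_X+D+Y)$ is nef
over $Z$.
\end{remark}

\begin{thebibliography}{BCHM}

\bibitem[Ar]{Ar}
M.~Artin, On the solutions of analytic equations,
Invent. Math. \textbf{5} (1968), 277--291.

\bibitem[Bi1]{Bi1}
C.~Birkar, Anti-pluricanonical systems on Fano varieties,
Ann. of Math. \textbf{190} (2019), 345--463.

\bibitem[Bi2]{Bi2}
C.~Birkar, On connectedness of non-klt loci of singularities of pairs,
J. Differential Geom. \textbf{126} (2024).

\bibitem[BCHM]{BCHM}
C.~Birkar, P.~Cascini, C.~Hacon and J.~M\textsuperscript{c}Kernan,
Existence of minimal models for varieties of log general type,
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BZ]{BZ}
C.~Birkar and D.-Q.~Zhang, Effectivity of Iitaka fibrations and pluricanonical
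systems of polarized pairs, Publ. Math. I.H.E.S. \textbf{123} (2016), 283--331.

\bibitem[BE]{BE}
D.~Buchsbaum and D.~Eisenbud, Algebra structures for finite free resolutions,
and some structure theorems for ideals of codimension 3,
Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem[Dr]{Dr}
V.~Drinfeld, On the Grinberg--Kazhdan formal arc theorem, arXiv:math/0203263.

\bibitem[EM]{EM}
L.~Ein and M.~Musta\c{t}\v{a}, Inversion of adjunction for local complete
intersection varieties, Amer. J. Math. \textbf{126} (2004), 1355--1365.

\bibitem[EMY]{EMY}
L.~Ein, M.~Musta\c{t}\v{a} and T.~Yasuda, Jet schemes, log discrepancies and
inversion of adjunction, Invent. Math. \textbf{153} (2003), 519--535.

\bibitem[El]{El}
R.~Elkik, Solutions d'\'equations \`a coefficients dans un anneau hens\'elien,
Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973), 553--603.

\bibitem[FS]{FS}
S.~Filipazzi and R.~Svaldi, On the connectedness principle and dual complexes
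for generalized pairs, Forum Math. Sigma \textbf{11} (2023).

\bibitem[GNS]{GNS}
Y.~Gongyo, Y.~Nakamura and K.~Shibata, Lower semi-continuity of minimal log
discrepancies implies precise inversion of adjunction for dlt pairs,
arXiv:2612.20564.

\bibitem[GK]{GK}
M.~Grinberg and D.~Kazhdan, Versal deformations of formal arcs,
Geom. Funct. Anal. \textbf{10} (2000), 543--555.

\bibitem[HM]{HM}
C.~Hacon and J.~M\textsuperscript{c}Kernan, On Shokurov's rational connectedness
conjecture, Duke Math. J. \textbf{138} (2007), 119--136.

\bibitem[K+]{kollar}
J.~Koll\'ar et al., Flips and abundance for algebraic threefolds,
Ast\'erisque \textbf{211}, 1992.

\bibitem[Ko]{Ko}
J.~Koll\'ar, Rational curves on algebraic varieties, Springer, 1996.

\bibitem[La]{landi}
A.~Landi, Minimal log discrepancies are lower semicontinuous and bounded,
arXiv:2611.30971.

\bibitem[Lo]{Lo}
S.~{\L}ojasiewicz, Introduction to complex analytic geometry, Birkh\"auser, 1991.

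\bibitem[NS1]{NS1}
Y.~Nakamura and K.~Shibata, Inversion of adjunction for quotient singularities,
Algebr. Geom. \textbf{9} (2022), 214--251.

\bibitem[NS2]{NS2}
Y.~Nakamura and K.~Shibata, A counterexample to the PIA conjecture for minimal
log discrepancies, Duke Math. J. \textbf{175} (2026), 1715--1736.

\bibitem[NS3]{NS3}
Y.~Nakamura and K.~Shibata, Precise inversion of adjunction in dimension four,
arXiv:2611.38971.

\bibitem[Re]{Re}
D.~Rees, Izumi's theorem, in Commutative algebra (Berkeley, 1987),
MSRI Publ. \textbf{15}, Springer, 1989, 407--416.

\end{thebibliography}
\end{document}
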